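\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On convergence of $D$-solutions of the steady MHD system\\ in $2D$ exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider steady magnetohydrodynamic flows with finite Dirichlet integral in a plane exterior domain. We prove that the velocity $u$ and the magnetic field $b$ converge uniformly at infinity, unless the electric field vanishes and $\min(|u+b|,|u-b|)$ tends to zero uniformly. In particular, every such flow with nonzero electric field is bounded and has a limit. No smallness, symmetry or boundary condition is required. The maximum principles behind the known Navier--Stokes results are not available here. We replace them by an estimate for circle means, obtained from a polar angle whose cut follows a level set of a stream function.
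\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be an exterior domain and let $\nu,\eta>0$. We study the steady equations of incompressible magnetohydrodynamics
\begin{equation}\label{MHD}
\left\{\begin{aligned}
(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi&=\nu\Delta u,\\
(u\cdot\nabla)b-(b\cdot\nabla)u&=\eta\Delta b,\\
\dv u=\dv b&=0
\end{aligned}\right.\qquad\text{in }\Omega,
\end{equation}
where $\pi$ is the total pressure. A \emph{$D$-solution} is a smooth solution with
\begin{equation}\label{D}
\int_\Omega\bigl(|\nabla u|^2+|\nabla b|^2\bigr)<\infty .
\end{equation}
The second equation in \eqref{MHD} integrates to Ohm's law
\begin{equation}\label{Ohm}
\eta\curl b-u\times b=E,
\end{equation}
and the constant $E$ is the \emph{electric field}.

In the plane, \eqref{D} allows a function to grow like $(\ln|z|)^{1/3}$. So the first question about a $D$-solution is whether it is bounded and has a limit at infinity.

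For the Navier--Stokes system ($b=0$) this question has a long history. D.~Gilbarg and H.~Weinberger \cite{GW} showed that the pressure has a limit and that a bounded velocity converges in the mean over circles. Ch.~Amick \cite{Amick} proved boundedness under the no-slip condition, and uniform convergence for symmetric flows. The general case is due to M.~Korobkov, K.~Pileckas and R.~Russo.

\begin{theorem}[\cite{KPR1,KPR2}]\label{T1}
If $b=0$, then every $D$-solution is bounded near infinity and converges there uniformly to a constant vector.
\end{theorem}

A quantitative counterpart is the basic velocity estimate of J.~Guillod, M.~Korobkov and X.~Ren \cite{GKR}, which has recently been refined in \cite{KZ}.

These results rest on the maximum principles for the vorticity and for the Bernoulli pressure. The Lorentz force destroys both. For this reason the Liouville theorems for \eqref{MHD} in \cite{WW,DHS} need hypotheses in addition to \eqref{D}. To our knowledge, for arbitrary exterior $D$-solutions of \eqref{MHD} there has been no result on boundedness or on the existence of a limit, even in the mean.

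Our main result is the following.

\begin{theorem}\label{T2}
Let $(u,b)$ be a $D$-solution of \eqref{MHD} in an exterior domain. Then exactly one of the following alternatives holds.
\begin{itemize}
\item[\rm(i)] There are constant vectors $u_\infty,b_\infty$ with $u_\infty\ne\pm b_\infty$ such that $u(z)\to u_\infty$ and $b(z)\to b_\infty$ uniformly as $|z|\to\infty$. Moreover, for large $|z|$,
\begin{equation}\label{rate}
|u(z)-u_\infty|^2+|b(z)-b_\infty|^2\le C\int_{|\xi|>|z|/4}\bigl(|\nabla u|^2+|\nabla b|^2\bigr)\,d\xi,
\end{equation}
with $C$ independent of $z$.
\item[\rm(ii)] $E=0$, and $\min\bigl(|u+b|,|u-b|\bigr)\to0$ uniformly as $|z|\to\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
Let $(u,b)$ be a $D$-solution of \eqref{MHD} in an exterior domain.
\begin{itemize}
\item[\rm(a)] If $E\ne0$, then $u$ and $b$ are bounded near infinity and converge uniformly.
\item[\rm(b)] The function $|u|-|b|$ always has a finite uniform limit at infinity. If this limit is not zero, then $u$ and $b$ converge uniformly.
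\item[\rm(c)] If one of the fields $u,b$ is bounded near infinity, so is the other. If one of them converges uniformly, so does the other.
\end{itemize}
\end{corollary}

Thus the question is answered completely when $E\neq0$, and for $E=0$ it is answered unless the flow becomes Alfv\'enic ($u\approx\pm b$) at infinity. In that remaining case we prove neither boundedness nor convergence of the individual fields. For $b=0$ alternative (ii) simply says that $u\to0$. Hence Theorem~\ref{T2} contains Theorem~\ref{T1}, which is not used in the proof.

The main tool concerns the Elsasser fields \cite{Els}
\[
v=u+b,\qquad w=u-b,
\]
each of which is transported by the other. A bar denotes the mean value over the circle $|z|=r$.

\begin{theorem}\label{T3}
Let $(u,b)$ be a smooth solution of \eqref{MHD} in the closure of the annulus $A=\{\rho_1<|z|<\rho_2\}$, $\rho_1>0$. Let $2\pi q$ be the flux of $w$ through the circles $|z|=r$, and put $d^2=\int_A(|\nabla v|^2+|\nabla w|^2)$. If
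\[
|\bar w(r)|\ge m>0\qquad\text{for all }r\in[\rho_1,\rho_2],
\]
then
\begin{equation}\label{basic}
|\bar v(\rho_2)-\bar v(\rho_1)|\le C\left(d\,\sqrt{\ln\Bigl(2+\frac1{m\rho_1}\Bigr)}+\frac{d^2}{m}\right),
\end{equation}
where $C$ depends only on $\nu$, $\eta$ and $|q|$. The same holds with $v$ and $w$ interchanged.
\end{theorem}

The point is that the right-hand side does not grow with $\rho_2/\rho_1$. For $b=0$ this is a version of the estimate of \cite{GKR}, obtained here by a different method.

We control the component of $\bar v'$ across $\bar w$ by adapting the argument of \cite{GW} for the direction of the mean velocity (see also \cite{KPR2}). For the component along $\bar w$ we test the vorticity equation with a polar angle. This function is bounded, so the source term created by the magnetic field only needs to be integrable. Its jump is placed on a streamline of $w$, where the transport term does not see it. Auxiliary functions built from the stream function go back to \cite{Amick}. Cut-offs depending on the stream function were recently used for the Navier--Stokes system in \cite{SZ,Zhang}.

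\section{Notations and preliminaries}

For $a,c\in\R^2$ we write $a^\perp=(-a_2,a_1)$ and $a\times c=a^\perp\cdot c$. Also $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl a=\partial_1a_2-\partial_2a_1$. The polar frame is $e_r$, $e_\theta=e_r^\perp$. The mean of $f$ over the circle of radius $r$ centred at $z_0$ is $\bar f(z_0,r)$, and $\bar f(r)=\bar f(0,r)$. We put
\[
g=\bigl(|\nabla v|^2+|\nabla w|^2\bigr)^{1/2},\qquad A_r=\{r/4<|z|<4r\}.
\]
The notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $\nu,\eta$ and the fluxes of $v$ and $w$.

Adding and subtracting the first two equations of \eqref{MHD} gives
\begin{equation}\label{Els}
(w\cdot\nabla)v+\nabla\pi=\nabla^\perp\sigma_+,\qquad
(v\cdot\nabla)w+\nabla\pi=\nabla^\perp\sigma_-,
\end{equation}
where $\sigma_\pm=\nu\curl u\pm\eta\curl b$. Hence $\omega=\curl v$ satisfies
\begin{equation}\label{vort}
w\cdot\nabla\omega+Q=\Delta\sigma_+,\qquad Q=\partial_1w\cdot\nabla v_2-\partial_2w\cdot\nabla v_1 .
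\end{equation}
Note that $|\omega|+|\sigma_\pm|\lesssim g$ and $|Q|\lesssim g^2$.

The substitution $b\mapsto-b$ preserves \eqref{MHD} and interchanges $v$ and $w$. The system is also invariant under translations and under the scaling $(u,b)\mapsto\lambda(u,b)(\lambda\,\cdot)$. This scaling multiplies $\|g\|_{L^2}$ by $\lambda$ and leaves the fluxes unchanged.

\begin{lemma}\label{L1}
{\rm(a)} If $f\in W^{1,2}(\{r_1<|z|<r_2\})$, then
\begin{equation}\label{log}
\int_{r_1}^{r_2}|\bar f'(r)|\,dr\le\Bigl(\frac1{2\pi}\ln\frac{r_2}{r_1}\Bigr)^{1/2}\|\nabla f\|_{L^2}.
\end{equation}
{\rm(b)} If $f\in W^{1,2}(A_r)$ and $S\subset A_r$ is a circle of radius at least $r/4$, then
\begin{equation}\label{poinc}
\Bigl(\frac1r\int_S|f-\bar f(r)|^2ds\Bigr)^{1/2}+\Bigl(\frac1{r^2}\int_{A_r}|f-\bar f(r)|^6\Bigr)^{1/6}\le C\|\nabla f\|_{L^2(A_r)}
\end{equation}
with an absolute constant $C$.
\end{lemma}

\noindent\textsc{Proof.} The left-hand side of \eqref{log} is at most $\frac1{2\pi}\int|\nabla f|/|z|$, and we apply the Cauchy--Schwarz inequality. Part (b) is scale invariant. For $r=1$ it follows from the Poincar\'e, trace and Sobolev inequalities.\hfill$\square$

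\begin{lemma}\label{L2}
For a solution of \eqref{MHD} in an annulus centred at the origin, and for any $c\in\R^2$,
\begin{align}
\bar v'(r)&=\overline{\omega e_\theta}\,(r),\label{id1}\\
c^\perp\cdot\bar v'(r)&=\bar\sigma_+'(r)-\overline{e_\theta\cdot((w-c)\cdot\nabla)v}\,(r).\label{id2}
\end{align}
\end{lemma}

\noindent\textsc{Proof.} Since $\dv v=0$, we have $\partial_rv-r^{-1}(\partial_\theta v)^\perp=\omega e_\theta$. Averaging in $\theta$ gives the classical formula \eqref{id1}; cf.\ \cite{GW}. Next, $(c\cdot\nabla)v=\nabla(c\cdot v)+\omega c^\perp$, so the first equation in \eqref{Els} reads
\[
\omega c^\perp+((w-c)\cdot\nabla)v+\nabla(\pi+c\cdot v)=\nabla^\perp\sigma_+ .
\]
Take the scalar product with $e_\theta$, average in $\theta$ and use \eqref{id1}.\hfill$\square$

\medskip
The next lemma is a routine local estimate. Its proof is given in the Appendix.

\begin{lemma}\label{L3}
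Let $(u,b)$ solve \eqref{MHD} in the closed disk of radius $\rho$ centred at $z_0$, and let $d$ be the $L^2$ norm of $g$ over this disk. Suppose that
\[
\rho d\le1,\qquad \rho\bigl(|\bar v(z_0,\rho)|+|\bar w(z_0,\rho)|\bigr)\le\Lambda .
\]
Then
\[
|v(z_0)-\bar v(z_0,\rho)|+|w(z_0)-\bar w(z_0,\rho)|\le C(\nu,\eta,\Lambda)\,d .
\]
\end{lemma}

\section{Proof of the main Theorem~\ref{T2}}

We first deduce Theorem~\ref{T2} from Theorem~\ref{T3}. The proof of Theorem~\ref{T3} is given at the end of the section and does not use Theorem~\ref{T2}.

\begin{lemma}\label{L4}
There is $\kappa>0$, depending only on $\nu,\eta$ and the fluxes, with the following property. Consider a solution in the annulus $\rho_1\le|z|\le\rho_2$, and let $d$ be the $L^2$ norm of $g$ there. Suppose that $\rho_1\ge1/\delta$, $d\le\kappa\delta$, and $|\bar v(r_0)|,|\bar w(r_0)|\ge2\delta$ for some $r_0\in[\rho_1,\rho_2]$. Then for all $r\in[\rho_1,\rho_2]$,
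\[
|\bar v(r)|,\ |\bar w(r)|\ge\delta,\qquad |\bar v(r)-\bar v(r_0)|+|\bar w(r)-\bar w(r_0)|\lesssim d .
\]
\end{lemma}

\noindent\textsc{Proof.} Let $I\subset[\rho_1,\rho_2]$ be the largest interval containing $r_0$ on which both means have modulus at least $\delta$. By Theorem~\ref{T3}, each mean varies on $I$ by at most $C(d+d^2/\delta)$. For small $\kappa$ this is less than $\delta/2$. By continuity, $I=[\rho_1,\rho_2]$.\hfill$\square$

\medskip
\noindent\textsc{Proof of Theorem~\ref{T2}.} The two alternatives clearly exclude each other. Put $d(R)=\|g\|_{L^2(|z|>R)}$, so that $d(R)\to0$ as $R\to\infty$. By \eqref{poinc}, for large $|z_0|$,
\begin{equation}\label{centre}
\bigl|\bar v(z_0,|z_0|/4)-\bar v(|z_0|)\bigr|+\bigl|\bar w(z_0,|z_0|/4)-\bar w(|z_0|)\bigr|\lesssim d(|z_0|/4).
\end{equation}
The closed disk of radius $|z_0|/4$ about $z_0$ lies in $\Omega$, so all fluxes through circles inside it vanish. We distinguish two cases.

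\medskip
\noindent\textbf{Case I.} $\displaystyle\limsup_{r\to\infty}\min\bigl(|\bar v(r)|,|\bar w(r)|\bigr)>0$.

\smallskip
We prove (i). For some $\delta>0$ there are arbitrarily large $r_0$ at which both means have modulus at least $2\delta$. Fix such an $r_0\ge1/\delta$ with $d(r_0)\le\kappa\delta$. By Lemma~\ref{L4}, both means have modulus at least $\delta$ on $[r_0,\infty)$. Theorem~\ref{T3} then shows that they have limits $v_\infty,w_\infty\neq0$, and that
\begin{equation}\label{means}
|\bar v(r)-v_\infty|+|\bar w(r)-w_\infty|\lesssim d(r),\qquad r\ge r_0 .
\end{equation}

Put $\delta_1=\frac13\min(|v_\infty|,|w_\infty|)$ and let $|z_0|$ be large. By \eqref{centre} and \eqref{means}, Lemma~\ref{L4} applies with $\delta_1$ in the annulus $1/\delta_1\le|z-z_0|\le|z_0|/4$, starting from its outer circle. It gives
\[
|\bar v(z_0,1/\delta_1)-v_\infty|+|\bar w(z_0,1/\delta_1)-w_\infty|\lesssim d(|z_0|/4).
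\]
Now Lemma~\ref{L3} with $\rho=1/\delta_1$ yields
\[
|v(z_0)-v_\infty|+|w(z_0)-w_\infty|\le C\,d(|z_0|/4),
\]
with $C$ independent of $z_0$. This is (i), with $u_\infty=(v_\infty+w_\infty)/2$ and $b_\infty=(v_\infty-w_\infty)/2$.

\medskip
\noindent\textbf{Case II.} $\min\bigl(|\bar v(r)|,|\bar w(r)|\bigr)\to0$ as $r\to\infty$.

\smallskip
We prove (ii), beginning with the pointwise assertion. Suppose that for some $\delta>0$ there are arbitrarily distant points $z_0$ with
\[
|v(z_0)|\ge4\delta,\qquad |w(z_0)|\ge4\delta .
\]
Take such a point, so distant that $d=d(|z_0|/4)$ is a sufficiently small multiple of $\delta$ and $|z_0|>4/\delta$. Let $\rho$ be the largest number in $(0,1/\delta]$ such that
\[
s\bigl(|\bar v(z_0,s)|+|\bar w(z_0,s)|\bigr)\le1\qquad\text{for all }s\le\rho .
\]
By Lemma~\ref{L3}, both means at radius $\rho$ have modulus at least $3\delta$. Hence $\rho<1/\delta$, and equality holds above at $s=\rho$. By symmetry we may assume that $M=|\bar v(z_0,\rho)|\ge|\bar w(z_0,\rho)|$. Then $M\ge3\delta$ and $\rho\ge1/(2M)$.

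Let $r_1\le|z_0|/4$ be the largest radius such that
\[
|\bar v(z_0,s)|\ge M/2,\qquad|\bar w(z_0,s)|\ge\delta\qquad\text{for }s\in[\rho,r_1].
\]
We apply both versions of Theorem~\ref{T3}, with $m=M/2$ and $m=\delta$ respectively:
\begin{align*}
|\bar w(z_0,r_1)-\bar w(z_0,\rho)|&\lesssim d+d^2/M,\\
|\bar v(z_0,r_1)-\bar v(z_0,\rho)|&\lesssim d\sqrt{\ln(2+2M/\delta)}+d^2/\delta\lesssim(d/\delta)M .
\end{align*}
For small $d/\delta$ the first difference is less than $\delta$ and the second is less than $M/4$. The required smallness does not depend on $M$. Therefore $r_1=|z_0|/4$. By \eqref{centre}, $|\bar v(|z_0|)|$ and $|\bar w(|z_0|)|$ are then both at least $\delta/2$, which contradicts the assumption of Case II. Thus $\min(|v|,|w|)\to0$ uniformly.

It remains to show that $E=0$. By \eqref{Ohm}, $v\times w=2E-2\eta j$, where $j=\curl b$. Averaging over a circle and using \eqref{poinc}, we get
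\[
\bar v(s)\times\bar w(s)=2E-2\eta\bar j(s)+o(1)\qquad\text{as }s\to\infty .
\]
Since $j\in L^2$, every interval $(r,r+1)$ contains a point $s$ with $\bar j(s)=O(r^{-1/2})$. By \eqref{log}, the means $\bar v,\bar w$ vary by $O(r^{-1/2})$ on this interval and have size $O(\sqrt{\ln r})$. Consequently,
\begin{equation}\label{cross}
\bar v(r)\times\bar w(r)\to2E\qquad\text{as }r\to\infty .
\end{equation}

Suppose that $E\ne0$. Then $|\bar v||\bar w|\ge|E|$ for large $r$, while the smaller factor tends to zero. In particular the two factors are never equal for large $r$. By continuity and symmetry we may assume that $|\bar v(r)|\to\infty$.

Take a large $r_0$, put $M=|\bar v(r_0)|$, and let $r_1>r_0$ be the first radius with $|\bar v(r_1)|=2M$. On $[r_0,r_1]$ we have $|\bar w|\ge m:=|E|/(2M)$. Moreover $mr_0\ge1$, because $M=O(\sqrt{\ln r_0})$. Theorem~\ref{T3} gives
\[
M\le|\bar v(r_1)-\bar v(r_0)|\lesssim d(r_0)+\frac{M}{|E|}\,d(r_0)^2 .
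\]
This is impossible for large $r_0$. Hence $E=0$.\hfill$\square$

\medskip
\noindent\textsc{Proof of Corollary~\ref{C1}.} All three assertions are clear under (i), so assume (ii). Then $E=0$, and
\[
\bigl||u|-|b|\bigr|\le\min(|u+b|,|u-b|)\to0 .
\]
This proves (a), (b) and the first part of (c). Let one of the fields converge uniformly to a vector $a$. Then the distance from the other field to the set $\{a,-a\}$ tends to zero. Since the exterior of a disk is connected, the other field converges to $a$ or to $-a$.\hfill$\square$

\medskip
\noindent\textsc{Proof of Theorem~\ref{T3}.} By scaling we may take $m=1$, and we may assume $d>0$. By \eqref{log}, the radii below $8$ contribute at most $Cd\sqrt{\ln(2+1/\rho_1)}$ to the variation of $\bar v$. If $\rho_2\le64\rho_1$, then \eqref{log} already bounds the whole variation by $Cd$. So it is enough to prove that
\begin{equation}\label{goal}
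\Bigl|\int_{\rho_1}^{\rho_2}n\cdot\bar v'(r)\,dr\Bigr|\lesssim d+d^2
\end{equation}
for every unit vector $n$, assuming $\rho_1\ge8$ and $\rho_2>64\rho_1$. Inside integrals over the plane we write $r=|z|$.

\medskip
\noindent\emph{Step 1. Removal of the scales with large energy.} We use a slowly varying majorant of the local energy, in the manner of a frequency envelope:
\[
e(r)^2=\int_Ag(\xi)^2\,\frac{r|\xi|}{r^2+|\xi|^2}\,d\xi,\qquad e_k=e(2^k).
\]
Directly from the definition,
\begin{equation}\label{env}
\begin{gathered}
r|e'|+r^2|e''|\lesssim e\le d,\qquad \sum_{k\in\mathbb Z}e_k^2\lesssim d^2,\\
\|g\|_{L^2(A\cap A_r)}\lesssim e(r),\qquad \int_{A\cap\{|z|<r\}}g\lesssim re(r).
\end{gathered}
\end{equation}
The last bound follows from the Cauchy--Schwarz inequality. By the first bound, $e(r)$ is comparable to $e_k$ for $r\in[2^k,2^{k+1}]$.

Fix $\varphi\in C_0^\infty(\frac12,2)$ with integral one, and put
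\[
c(r)=\int\bar w(tr)\varphi(t)\,dt .
\]
By \eqref{poinc} and \eqref{env}, for $r\in[4\rho_1,\rho_2/4]$,
\begin{equation}\label{c}
|c(r)-\bar w(r)|+r|c'(r)|+r^2|c''(r)|\lesssim e(r).
\end{equation}

Let $\varepsilon\in(0,1)$ be a small absolute constant. Choose a smooth cut-off $0\le\beta_0\le1$, supported in $(4\rho_1,\rho_2/4)$ and equal to $1$ on $[8\rho_1,\rho_2/8]$, with $r|\beta_0'|+r^2|\beta_0''|\lesssim1$. Choose also a smooth $0\le\zeta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
\beta(r)=\beta_0(r)\,\zeta\bigl(e(r)/\varepsilon\bigr).
\]
Then $r|\beta'|+r^2|\beta''|\lesssim1$, and $e\le2\varepsilon$ on $\supp\beta$.

Put $t_k=1$ if $\beta\ne1$ at some point of $[2^k,2^{k+1}]\cap[\rho_1,\rho_2]$, and $t_k=0$ otherwise. Apart from a bounded number of indices near the two ends, $t_k=1$ implies $e_k\gtrsim\varepsilon$. Therefore
\begin{equation}\label{bad}
\sum_kt_ke_k\lesssim d+d^2 .
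\end{equation}
By \eqref{log}, $\int(1-\beta)|\bar v'|\,dr$ obeys the same bound. So we may replace $n$ by $\beta n$ in \eqref{goal}.

Consider the sets
\[
U_k=\{z:\ 2^k\le|z|<2^{k+1},\ |z|\in\supp\beta\}.
\]
For each nonempty $U_k$ pick a radius $r_k$ of one of its points, and put $\mu_k=|\bar w(r_k)|\ge1$. If $\varepsilon$ is small, then \eqref{poinc} and \eqref{c} give
\begin{equation}\label{shell}
\begin{gathered}
\tfrac34\mu_k\le|c|\le\tfrac54\mu_k\ \text{ on }U_k,\\
\|w-c\|_{L^2(U_k)}\lesssim2^ke_k,\qquad\|w\|_{L^6(A_{r_k})}\lesssim\mu_k2^{k/3}.
\end{gathered}
\end{equation}
Now decompose
\[
\beta n=f_1c+f_2c^\perp,\qquad f_1=\beta\,\frac{n\cdot c}{|c|^2},\quad f_2=\beta\,\frac{n\cdot c^\perp}{|c|^2}.
\]
On $U_k$ these coefficients satisfy
\begin{equation}\label{f}
|f_i|+r^2|f_i''|\lesssim\frac1{\mu_k},\qquad r|f_i'|\lesssim\frac{e_k+t_k}{\mu_k}\lesssim\frac1{\mu_k}.
\end{equation}

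\medskip
\noindent\emph{Step 2. The component across $c$.} Use \eqref{id2} at each radius with the vector $c(r)$, and integrate the term with $\bar\sigma_+'$ by parts. By \eqref{shell} and \eqref{f},
\begin{equation}\label{across}
\Bigl|\int f_2\,c^\perp\cdot\bar v'\,dr\Bigr|\lesssim\int_A\frac{g}{r^2}+\sum_k\int_{U_k}\frac{|w-c|\,g}{r}\lesssim d+\sum_ke_k^2\lesssim d+d^2 .
\end{equation}
For the other component, \eqref{id1} gives
\begin{equation}\label{along}
\int f_1\,c\cdot\bar v'\,dr=\frac1{2\pi}\int_A\omega\,f_1\,\frac{c\cdot e_\theta}{r}.
\end{equation}
We shall construct a bounded test function $G$ such that $w\cdot\nabla G$ is close to $f_1\,c\cdot e_\theta/r$.

\medskip
\noindent\emph{Step 3. The stream function.} The field $w_0=w-qz/|z|^2$ is solenoidal and has zero flux. Hence $w_0=\nabla^\perp\psi$ in $A$, where $\Delta\psi=\curl w$. We normalize $\psi$ by $\bar\psi(\rho_1)=0$.

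Constant fields have zero flux, so \eqref{poinc} gives $|q|\le Cre(r)$ for $r\in[4\rho_1,\rho_2/4]$, with an absolute constant $C$. Constant fields also have zero circulation, so
\[
|\bar\psi'(s)|=\bigl|\overline{(w-\bar w(s))\cdot e_\theta}\,(s)\bigr|\le C\int_{|z|=s}g\,ds .
\]
By \eqref{env}, it follows that $|\bar\psi(r)|\le Cre(r)$.

Fix $r\in\supp\beta$. The gradient of $\psi+c(r)^\perp\cdot z$ has modulus $|w_0-c(r)|$, and the integral of this modulus over $|z|=r$ is at most $Cre(r)$. Let $\vartheta$ be the angle from $c(r)$ to $z$, so that $c^\perp\cdot z=|c|r\sin\vartheta$. For small $\varepsilon$ we obtain
\begin{equation}\label{psi}
\bigl|\psi(z)+|c|\,r\sin\vartheta\bigr|\le Cre(r)\le\tfrac14|c|\,r,\qquad r=|z|\in\supp\beta .
\end{equation}
This fixes $\varepsilon$. Define
\[
\tau=\frac{\psi}{|c(r)|\sqrt r},\qquad L_k=U_k\cap\{|\tau|<1\},\qquad Y=\frac{|w_0|}{\mu_k}\ \text{ on }A_{r_k}.
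\]
By \eqref{shell}, $\|Y\|_{L^6(A_{r_k})}\lesssim2^{k/3}$. We claim that
\begin{equation}\label{layer}
\int_{L_k}Y^2\lesssim2^{3k/2},\qquad\int_{L_k}Y^4\lesssim2^{7k/4}.
\end{equation}

Indeed, on $L_k$ we have $|\psi|<h:=2\mu_k\sqrt{r_k}$. Let $\psi_h$ be the truncation of $\psi$ at the levels $\pm h$. Take a nonnegative $\chi\in C_0^\infty(A_{r_k})$ equal to $1$ on $U_k$, with $\chi+2^k|\nabla\chi|\lesssim1$. Then
\[
\int\chi|\nabla\psi_h|^2=-\int\psi_h\bigl(\chi\Delta\psi+\nabla\chi\cdot\nabla\psi\bigr)\lesssim h\,2^k(e_k+\mu_k)\lesssim\mu_k^2\,2^{3k/2}.
\]
This is the first bound in \eqref{layer}. The second follows from $\int Y^4\le(\int Y^2)^{1/2}(\int Y^6)^{1/2}$.

\medskip
\noindent\emph{Step 4. An angle with the cut along a streamline.} Fix a smooth function $S$ with $S(t)=0$ for $t\le-1$ and $S(t)=1$ for $t\ge1$. On $\supp\beta$ we have $r\ge32$. So \eqref{psi} implies
\[
\tau<-1\ \text{ for }\tfrac\pi4\le\vartheta\le\tfrac\pi2,\qquad\tau>1\ \text{ for }-\tfrac\pi2\le\vartheta\le-\tfrac\pi4 .
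\]
Hence the two formulas
\[
\Theta=\begin{cases}\vartheta+2\pi S(\tau),&-\frac\pi2<\vartheta<\frac\pi2,\\[2pt]\vartheta,&\frac\pi4<\vartheta<\frac{7\pi}4\end{cases}
\]
agree wherever both apply. They define a smooth, bounded, single-valued function in a neighbourhood of $\{|z|\in\supp\beta\}$. We put
\[
G=f_1\Theta\in C_0^\infty(A),\qquad|G|\lesssim1 .
\]

Let $\alpha(r)$ be a local branch of the argument of $c(r)$. Then $\nabla\vartheta=e_\theta/r-\alpha'e_r$, and on $U_k$ we have $r|\alpha'|+r^2|\alpha''|\lesssim e_k\lesssim1$. Furthermore,
\[
\nabla\tau=\frac{\nabla\psi}{|c|\sqrt r}-\tau\,\bigl(\ln(|c|\sqrt r)\bigr)'e_r .
\]
The first term on the right is large, but it is orthogonal to $w_0$. Therefore, on $L_k$,
\begin{gather*}
\frac{|w\cdot\nabla\tau|}{\mu_k}\lesssim\frac Yr+\frac{|q|(1+Y)}{r^{3/2}},\qquad|\nabla\tau|\lesssim\frac Y{\sqrt r}+\frac1r,\\
|\Delta\tau|\lesssim\frac g{\sqrt r}+\frac Y{r^{3/2}}+\frac1{r^2}.
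\end{gather*}
The functions $S'(\tau)$ and $S''(\tau)$ vanish on $U_k\setminus L_k$, and $|w|\lesssim\mu_k(1+Y)$ on $U_k$. Set
\[
H=w\cdot\nabla G-f_1\,\frac{c\cdot e_\theta}r .
\]
Using \eqref{f}, we find on $U_k$
\begin{align*}
|H|&\lesssim\frac{|w-c|}r+\frac{(1+Y)(e_k+t_k)}r+\frac{Y\mathbf 1_{L_k}}r+\frac{1+Y}{r^{3/2}},\\
|\Delta G|&\lesssim\frac{Y^2\mathbf 1_{L_k}}r+\frac g{\sqrt r}+\frac{1+Y}{r^{3/2}} .
\end{align*}
Together with \eqref{shell} and \eqref{layer}, this gives
\begin{equation}\label{err}
\|H\|_{L^2(U_k)}\lesssim e_k+t_k+2^{-k/4},\qquad\|\Delta G\|_{L^2(U_k)}\lesssim2^{-k/8}.
\end{equation}

\medskip
\noindent\emph{Step 5. The component along $c$.} Multiply \eqref{vort} by $G$ and integrate by parts:
\[
\int_A\omega\,f_1\,\frac{c\cdot e_\theta}r=\int_AQG-\int_A\sigma_+\Delta G-\int_A\omega H .
\]
Since $G$ is bounded, the first integral on the right is $O(d^2)$. By \eqref{env}, \eqref{bad} and \eqref{err}, the other two are bounded by a constant times
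\[
\sum_{k\ge0}e_k\bigl(e_k+t_k+2^{-k/8}\bigr)\lesssim d+d^2 .
\]
In view of \eqref{across} and \eqref{along}, this proves \eqref{goal}. The statement with $v$ and $w$ interchanged follows by replacing $b$ with $-b$.\hfill$\square$

\section{Appendix}

\noindent\textsc{Proof of Lemma~\ref{L3}.} By translation and scaling we may assume $z_0=0$ and $\rho=1$. Write $B_s$ for the disk of radius $s$. All constants below depend only on $\nu,\eta,\Lambda$.

The Poincar\'e and Sobolev inequalities give
\[
\|v-\bar v(1)\|_{L^6(B_1)}+\|w-\bar w(1)\|_{L^6(B_1)}\le Cd .
\]
In particular, $v$ and $w$ are bounded in $L^6(B_1)$. Hence the fields $F_+=(w\cdot\nabla)v$ and $F_-=(v\cdot\nabla)w$ have norm at most $Cd$ in $L^{3/2}(B_1)$.

By \eqref{Els}, $\Delta\sigma_\pm=\curl F_\pm$, and $\|\sigma_\pm\|_{L^2(B_1)}\le Cd$. Interior $L^p$ estimates for the Laplacian yield
\[
\|\nabla\sigma_\pm\|_{L^{3/2}(B_{3/4})}\le Cd .
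\]
The functions $\curl v$ and $\curl w$ are linear combinations of $\sigma_+$ and $\sigma_-$. Also $\Delta v=\nabla^\perp\curl v$, and likewise for $w$. A second application of the interior estimates gives
\[
\|v-\bar v(1)\|_{W^{2,3/2}(B_{1/2})}+\|w-\bar w(1)\|_{W^{2,3/2}(B_{1/2})}\le Cd .
\]
The lemma follows from the embedding $W^{2,3/2}(B_{1/2})\subset C(\overline{B_{1/2}})$.\hfill$\square$

\end{document}
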